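\documentclass{amsart}
\usepackage{amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\d{\partial}
\def\vac{|0\rangle}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\De{\Delta}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\op{{\mathrm{op}}}
\def\glf{{\mathit{g{\ell}f}}}
\def\Zh{{\mathrm{Zh}}}
\def\tens{\mathcal{T}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Zhu Algebras and Locality for Field Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Zhu's algebra and Zhu's correspondence to all graded field
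algebras, with no commutativity assumption, and we show that a prime
strong field algebra is either a vertex algebra or trivial. This settles
the two questions left open by Bakalov and Kac.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Field algebras, introduced by Bakalov and Kac \cite{BK} and independently
by Li \cite{L1}, are related to vertex algebras as associative algebras are
to commutative ones. Their main axiom is
\begin{equation}\label{eq:assoc}
(z+w)^N\,Y(Y(a,z)b,w)c=(z+w)^N\,i_{z,w}Y(a,z+w)Y(b,w)c,\qquad N\gg0 .
\end{equation}
The factor $(z+w)^N$ cancels a pole between $a$ and $c$, which are not
neighbours in the product. In a vertex algebra one moves $a$ past $b$ and
expresses this pole through $Y(a,z)c$. In a field algebra nothing is known
about it, except that its order is finite.

This is the obstacle to carrying over the basic tool of the representation
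theory of vertex algebras, the Zhu algebra \cite{Z}. For a $\ZZ_+$-graded
field algebra $V$ put
\begin{equation}\label{eq:star}
a*_rb=\Res_z z^r(1+z)^{\De_a}Y(a,z)b,\qquad a*b=a*_{-1}b,
\end{equation}
where $\De_a$ is the degree of $a$, and let $O(V)$ be the span of all
$a*_{-2}b$. If $V$ is a vertex algebra, then $O(V)$ is an ideal for $*$, the
quotient is associative, and its irreducible modules classify the
irreducible graded $V$-modules. Bakalov and Kac extended this to
\emph{strong} field algebras, in which the pole between $a$ and $c$ is given
by the same formula as in a vertex algebra. They left open whether $O(V)$ is
an ideal with associative quotient in general \cite[Sec.~8]{BK}.

We show that $O(V)$ need not be an ideal (Theorem~\ref{th:notideal}), but that
Zhu's theory survives. For every $\ZZ_+$-graded field algebra, the quotient
$\Zh(V)$ by the ideal \emph{generated} by $O(V)$ is associative
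(Theorem~\ref{th:assoc}). Our main result is that an explicit quotient $A(V)$
of $\Zh(V)$ classifies the irreducible \emph{tame} modules
(Theorem~\ref{th:zhu}). Tameness is the condition under which Bakalov and Kac
showed that $*$ acts on the top level of a module; every $\ZZ_+$-graded module
over a vertex algebra is tame. The proofs never compute the pole between $a$
and $c$. They cancel it by a factor that is invisible modulo the ideal.

The finiteness theory does not survive. Dong, Gao, Ren and Zhu \cite{DGRZ}
recently proved that a simple, strongly finitely generated vertex operator
algebra of CFT type is $C_2$-cofinite if its Zhu algebra is
finite-dimensional. We construct a simple field algebra with six strong
generators whose Zhu algebra is $\CC$ and which is not $C_2$-cofinite
(Theorem~\ref{th:simple}).

The other open question of \cite{BK} concerns a space of fields that is closed
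under all $n$-th products and is \emph{weakly local}, meaning that
$a_{(n)}b=0$ for $n\gg0$. Is it a strong field algebra
\cite[Question~3.13]{BK}? We prove that it is (Theorem~\ref{th:question}), and
that much more is true: the fields are mutually local on an invariant
subspace, and they are power series on the quotient (Theorem~\ref{th:local}).
Thus, on an irreducible space, weak locality implies locality as soon as one
field has a pole. It follows that a prime strong field algebra is a vertex
algebra or is trivial (Corollary~\ref{cor:prime}). Previously the first
alternative was known when the vacuum vector is a singular product
\cite[Theorem~7.4]{BK}.

Two things are not done here. We do not classify the modules that are not
tame. We also do not decide Zhu's conjecture that rational vertex operator
algebras are $C_2$-cofinite: the algebra of Theorem~\ref{th:simple} is not a
vertex algebra, and we claim for it neither a conformal vector nor complete
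reducibility of modules.

The change of variables in Section~\ref{sec:zhu} is Zhu's; see \cite{DK} for
vertex algebras without a conformal vector. The realization of modules inside
$\Hom(V,E)$ follows the idea of Li's regular representation \cite{L2}. Li has
also studied analogues of Zhu's algebra for his $\phi$-coordinated modules
\cite{L3}, under a braided locality assumption of the kind introduced in
\cite{EK}. The associativity contained in Theorem~\ref{th:question} can be
deduced from his theory of compatible fields \cite{L1}; we give a direct
argument because its formulas are needed for Theorem~\ref{th:local}. Our
examples are modelled on the algebras of Leavitt \cite{Le}; other field
algebras built on tensor algebras appear in \cite{BK,H}. Statements of
\cite{BK} are numbered as in its arXiv version.

\section{Field Algebras and Expansions}\label{sec:def}

All vector spaces are over $\CC$. A \emph{field} on $U$ is a series
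$a(z)=\sum_{n\in\ZZ}a_{(n)}z^{-n-1}$ with $a_{(n)}\in\End U$ and
$a(z)U\subset U((z))$. The space of fields is $\glf(U)$. We write $a(z)_+$ and
$a(z)_-$ for the parts with non-negative and negative powers of $z$. The
$n$-th products of fields are defined, for $n\ge0$, by
\begin{align*}
(a_{(n)}b)(w)&=\Res_z\,(z-w)^n[a(z),b(w)],\\
(a_{(-n-1)}b)(w)&=\bigl(\d^na(w)_+\,b(w)+b(w)\,\d^na(w)_-\bigr)/n!\,.
\end{align*}
Two fields are \emph{local} if $(z-w)^N[a(z),b(w)]=0$ for some $N$. The symbol
$i_{z,w}$ denotes expansion in the domain $|z|>|w|$.

A \emph{state--field correspondence} on a space $V$, with a vector $\vac$ and
an operator $T$, is a linear map $Y\colon V\to\glf(V)$ such that
\[
Y(\vac,z)=I,\qquad Y(a,z)\vac=e^{zT}a,\qquad [T,Y(a,z)]=Y(Ta,z)=\d_zY(a,z).
\]
It is a \emph{field algebra} if \eqref{eq:assoc} holds, with $N$ depending on
$a,b,c$. It is a \emph{strong field algebra} if
$Y(a_{(n)}b,z)=Y(a,z)_{(n)}Y(b,z)$ for all $n\in\ZZ$; this implies
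\eqref{eq:assoc} by \cite[Proposition~3.1]{BK}. It is a \emph{vertex algebra}
if all its fields are mutually local. A field algebra is \emph{trivial} if all
$Y(a,z)$ are power series; it is then an associative algebra with a
derivation. An \emph{ideal} is a subspace that is a two-sided ideal for all
$n$-th products. Ideals are $T$-invariant, since $Ta=a_{(-2)}\vac$.

A field algebra is \emph{$\ZZ_+$-graded} if $V=\bigoplus_{m\ge0}V_m$ and
$\De_{a_{(n)}b}=\De_a+\De_b-n-1$ for homogeneous $a,b$. We denote the grading
operator by $H$.

For a vector space $U$, put
\[
U\langle z_1,\dots,z_n\rangle=U[[z_1,\dots,z_n]]\,[\,z_i^{-1},(z_i-z_j)^{-1}\,].
\]
We shall expand elements of this space in domains where some variables are
smaller than the others. We shall also substitute $z_i=z_j+x$, always
expanding in powers of $x$. These operations are injective, and they commute
with multiplication by polynomials. To check that two compositions of them
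agree, it is therefore enough to clear denominators and compare them on
$U[[z_1,\dots,z_n]]$. We use this without further comment.

\begin{lemma}\label{lem:three}
The axiom \eqref{eq:assoc} holds for $a,b,c$ and $N$ if and only if there is
an element $G\in(z+w)^{-N}V[[z,w]][z^{-1},w^{-1}]$ whose expansions in
$V((w))((z))$ and in $V((z))((w))$ are, respectively,
\[
Y(Y(a,z)b,w)c\qquad\text{and}\qquad i_{z,w}Y(a,z+w)Y(b,w)c .
\]
\end{lemma}
\begin{proof}
The two sides of \eqref{eq:assoc} lie in these two spaces, whose intersection
is $V[[z,w]][z^{-1},w^{-1}]$. On each of them $z+w$ is invertible.
\end{proof}

\section{The Zhu Algebra}\label{sec:zhu}

In this section and the next, $V$ is a $\ZZ_+$-graded field algebra. The
products \eqref{eq:star} have the generating function
\[
X(a,z)b=Y((1+z)^Ha,z)b=\sum_{r\in\ZZ}(a*_rb)\,z^{-r-1}.
\]
The vector $\vac$ is a unit for $*$. Put $D=T+H$. Then
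$X(Da,z)=(1+z)\d_zX(a,z)$, that is,
\begin{equation}\label{eq:D}
(Da)*_rb=-r\,a*_{r-1}b-(r+1)\,a*_rb .
\end{equation}
Hence $a*_{-2}b=(Da)*b$, and $O(V)$ contains $DV$ and all $a*_rb$ with
$r\le-2$. In other words, modulo $O(V)$ the series $X(a,z)b$ is a polynomial
in $z^{-1}$ with constant term $a*b$.

\begin{lemma}\label{lem:F}
For $a,b,c\in V$ there are $N\ge0$ and
$F\in(u+v+uv)^{-N}V[[u,v]][u^{-1},v^{-1}]$ whose expansions in $V((v))((u))$
and in $V((u))((v))$ are, respectively,
\begin{equation}\label{eq:two}
X(X(a,u)b,v)c\qquad\text{and}\qquad i_{u,v}X(a,u+v+uv)X(b,v)c .
\end{equation}
\end{lemma}
\begin{proof}
We may assume that $a$ and $b$ are homogeneous. With $G$ as in
Lemma~\ref{lem:three}, take
$F=(1+u)^{\De_a}(1+v)^{\De_a+\De_b}G(u(1+v),v)$. The claim follows from
$1+u+v+uv=(1+u)(1+v)$ and
\[
(1+v)^HY(a,u)b=(1+v)^{\De_a+\De_b}\,Y(a,u(1+v))b. \qedhere
\]
\end{proof}

\begin{definition}
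The \emph{Zhu algebra} $\Zh(V)$ is the quotient of $(V,*)$ by the smallest
two-sided $*$-ideal containing $O(V)$.
\end{definition}

\begin{theorem}\label{th:assoc}
The algebra $\Zh(V)$ is associative.
\end{theorem}
\begin{proof}
Take $N$ and $F$ as in Lemma~\ref{lem:F}, and put
\[
P=(1+u^{-1}+v^{-1})^N=(uv)^{-N}(u+v+uv)^N .
\]
Then $PF\in V[[u,v]][u^{-1},v^{-1}]$, so the two series \eqref{eq:two} become
equal after multiplication by $P$. We compare their coefficients of $u^0v^0$
in $\Zh(V)$.

Write $P=\sum_{i,j\ge0}p_{ij}u^{-i}v^{-j}$, so that $p_{00}=1$. The first
series gives
\[
\sum_{i,j\ge0}p_{ij}\,(a*_{-1-i}b)*_{-1-j}c\equiv(a*b)*c .
\]
In the second series only the terms
$(u+v+uv)^{-r-1}\,a*_r(X(b,v)c)$ with $r\ge-1$ remain. For $r\ge0$ the
expansion of
\[
(u+v+uv)^{-r-1}=u^{-r-1}(1+v+v/u)^{-r-1}
\]
contains only negative powers of $u$, so these terms do not contribute. The
term $r=-1$ gives
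\[
\sum_{j\ge0}p_{0j}\,a*(b*_{-1-j}c)\equiv a*(b*c). \qedhere
\]
\end{proof}

To describe modules we need a few more relations. Put $a\bullet_0b=a*b$ and
\[
a\bullet_mb=\Res_z(1+z)^{m-1}X(a,z)b=\sum_{r=0}^{m-1}\binom{m-1}{r}a*_rb,
\qquad m\ge1 .
\]

\begin{definition}\label{def:A}
The algebra $A(V)$ is the quotient of $(V,*)$ by the smallest two-sided
$*$-ideal containing all elements
\begin{equation}\label{eq:rel}
a\bullet_l(b*_rc),\qquad a,b,c\in V,\quad l\ge0,\quad r\le-l-2 .
\end{equation}
The class of $a$ in $A(V)$ is denoted by $[a]$.
\end{definition}

Taking $l=0$ and $a=\vac$, we see that $A(V)$ is a quotient of $\Zh(V)$.
Hence it is associative.

\begin{proposition}
If $V$ is a strong field algebra, then $A(V)=\Zh(V)=V/O(V)$.
\end{proposition}
\begin{proof}
In this case $O(V)$ is a $*$-ideal \cite[Proposition~8.10]{BK}. It remains to
show that it contains the elements \eqref{eq:rel} with $l\ge1$. For a
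polynomial $h$, the $n$-th product axioms with $n\ge0$ give
\[
[\Res_x h(x)Y(a,x),\,Y(b,z)]=\Res_x h(x+z)\,Y(Y(a,x)b,z).
\]
For $h(x)=(1+x)^{\De_a+l-1}$ this reads
\[
a\bullet_l\bigl(X(b,z)c\bigr)=X(b,z)(a\bullet_lc)+(1+z)^lX(a\bullet_lb,z)c .
\]
Modulo $O(V)$, the right-hand side contains no power of $z$ above $z^l$.
\end{proof}

\section{Modules over Field Algebras}\label{sec:mod}

By a \emph{graded module} we mean a space $M=\bigoplus_{k\ge0}M_k$ with
operators $a_n\colon M_k\to M_{k-n}$, linear in $a\in V$, such that the fields
$Y^M(a,z)=\sum_na_nz^{-n-\De_a}$ satisfy $Y^M(\vac,z)=I$ and
\begin{equation}\label{eq:mod}
(z+w)^NY^M(Y(a,z)b,w)\xi=(z+w)^N\,i_{z,w}Y^M(a,z+w)Y^M(b,w)\xi
\end{equation}
for $N\gg0$, depending on $a,b\in V$ and $\xi\in M$. As is usual for algebras
without a conformal vector, and unlike \cite{BK}, we do not require a
translation operator on $M$. We call $M$ \emph{irreducible} if $M_0\ne0$ and
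$M$ has no graded submodules other than $0$ and $M$.

\begin{definition}
A graded module is \emph{tame} if \eqref{eq:mod} holds with $N=\De_a$ for all
homogeneous $a,b\in V$ and all $\xi\in M_0$.
\end{definition}

This is the hypothesis of \cite[Proposition~8.9]{BK}. As noted there, it holds
whenever $Y^M$ preserves all $n$-th products, in particular for modules over
vertex algebras.

\begin{theorem}\label{th:zhu}
Let $V$ be a $\ZZ_+$-graded field algebra.
\begin{enumerate}
\item[(a)] If $M$ is tame, then $[a]\mapsto a_0$ makes $M_0$ an $A(V)$-module.
\item[(b)] Every $A(V)$-module $E$ is the top level of a tame module $L(E)$,
which is generated by $E$ and has no non-zero graded submodule meeting $E$
trivially.
\item[(c)] The maps $M\mapsto M_0$ and $E\mapsto L(E)$ are inverse bijections
between the isomorphism classes of irreducible tame $V$-modules and those of
irreducible $A(V)$-modules.
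\end{enumerate}
\end{theorem}

The proof occupies the rest of this section. For a vector space $W$ and
$\varphi\in W((z))$, we write
\[
\varphi(z)\sim\sum_{m\ge0}c_m(1+z)^{l-m}
\]
if there is a function in $W[z,z^{-1},(1+z)^{-1}]$ whose expansion at $z=0$ is
$\varphi$ and whose expansion at $z=\infty$ is the right-hand side. Each side
then determines the other, and we may speak of the pole of $\varphi$ at $z=-1$.
For example,
\begin{equation}\label{eq:binom}
z^{-r-1}\sim\sum_{m\ge1}\binom{m-1}{r}(1+z)^{-m},\qquad r\ge0 .
\end{equation}

\begin{lemma}\label{lem:mod}
Let $a,b$ be homogeneous, $\xi\in M_k$ and $n\ge0$. Then \eqref{eq:mod} holds
with $N=\De_a+n$ if and only if, for every $l\ge0$,
\begin{equation}\label{eq:mod2}
(X(a,z)b)_{k-l}\,\xi\sim\sum_{m\ge0}a_{m-l}b_{k-m}\xi\,(1+z)^{l-m}
\end{equation}
with a pole of order at most $n$ at $z=-1$.
\end{lemma}
\begin{proof}
The components in $M_l$ of the two sides of \eqref{eq:mod} are homogeneous in
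$(z,w)$ of the same degree, so we may put $w=1$. They become the two sides of
\eqref{eq:mod2} multiplied by $(1+z)^n$, the first in $M_l((z))$ and the second
in $M_l((z^{-1}))$. They are equal exactly when both are the same Laurent
polynomial.
\end{proof}

The next lemma will be used twice: first to define the action of $V$ on
$L(E)$, and then to prove its associativity.

\begin{lemma}\label{lem:key}
Let $l\ge0$, and let $\psi\colon V\to W$ be a linear map such that
$\psi(a*_rb)=0$ for all $a,b\in V$ and $r\le-l-2$. Define bilinear maps
$\psi_m\colon V\times V\to W$ by
\[
\psi(X(a,z)b)\sim\sum_{m\ge0}\psi_m(a,b)\,(1+z)^{l-m}.
\]
Then for $a,b,c\in V$ there are elements $\phi_{m,k}\in W$ $(m,k\ge0)$ such that
\begin{align}
\psi_m(a,X(b,v)c)&\sim\sum_{k\ge0}\phi_{m,k}\,(1+v)^{m-k},\label{eq:I}\\
\psi_k(X(a,u)b,c)&\sim\sum_{m\ge0}\phi_{m,k}\,(1+u)^{l-m}.\label{eq:II}
\end{align}
The pole of \eqref{eq:II} at $u=-1$ has order at most $N+k$, where $N$ depends
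only on $a,b,c$.
\end{lemma}
\begin{proof}
The hypothesis says that $\psi(X(a,z)b)$ is a Laurent polynomial of degree at
most $l$, so the $\psi_m$ are defined. Take $N$ and $F$ as in
Lemma~\ref{lem:F}, and put
\[
Q=(u+v+uv)^N\psi(F)\in W[[u,v]][u^{-1},v^{-1}].
\]
By the first expansion in \eqref{eq:two}, $Q$ contains no power of $v$ above
$v^{N+l}$. By the second, it contains no power of $u$ above $u^{N+l}$, because
$i_{u,v}(u+v+uv)^j$ contains none above $u^j$. So $Q$ is a Laurent polynomial,
and $\Phi=\psi(F)$ is a rational function.

Put $s=(1+u)^{-1}$ and $t=(1+v)^{-1}$. Since $u+v+uv=(1-st)/st$, the function
$(st)^l\Phi$ is a combination, with coefficients in $W$, of functions
\begin{equation}\label{eq:st}
\frac{s^{N+l-i}(1-s)^i\;t^{N+l-j}(1-t)^j}{(1-st)^N},\qquad i,j\le N+l .
\end{equation}
It is regular at $s=t=0$, and we define the $\phi_{m,k}$ by
$\Phi=\sum_{m,k\ge0}\phi_{m,k}s^{m-l}t^{k-l}$.

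Expand $\Phi$ at $t=0$. By \eqref{eq:st}, the coefficient of $t^{k-l}$ is a
rational function of $s$ with poles only at $0,1,\infty$. Its pole at
$s=\infty$, that is, at $u=-1$, has order at most $N+k$. Its expansion at $s=0$
is the right-hand side of \eqref{eq:II}. Near the point $u=t=0$ the function
$\Phi$ has poles only on the two axes, so the expansions in $u$ and in $t$
commute. Expanding first in $u$ gives $\psi(X(X(a,u)b,v)c)$, in which the
coefficient of $t^{k-l}$ is $\psi_k(X(a,u)b,c)$. This proves \eqref{eq:II}.

For \eqref{eq:I}, use the variables $z=u+v+uv$ and $v$, and put
$y=(1+z)^{-1}=st$. Expand $\Phi$ at $y=0$. The coefficient of $y^{m-l}$ is a
rational function of $t$ with poles only at $0,1,\infty$, and its expansion at
$t=0$ is $\sum_k\phi_{m,k}t^{k-m}$. Near $y=v=0$ the poles of $\Phi$ again lie
on the axes. Expanding first in $v$ gives $\psi(X(a,z)X(b,v)c)$, in which the
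coefficient of $y^{m-l}$ is $\psi_m(a,X(b,v)c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:zhu}]
(a) Let $e\in M_0$. By Lemma~\ref{lem:mod} with $k=n=0$, the series
$(X(b,z)c)_{-l}\,e$ is a Laurent polynomial of degree at most $l$. Hence
$(b*_rc)_{-l}\,e=0$ for $r\le-l-2$. Taking $l=0$ in \eqref{eq:mod2} and using
\eqref{eq:binom}, we get
\begin{equation}\label{eq:pair}
(a\bullet_mb)_0\,e=a_mb_{-m}e,\qquad m\ge0 .
\end{equation}
So $a\mapsto a_0|_{M_0}$ is multiplicative and kills the elements
\eqref{eq:rel}.

(b) For $e\in E$ and $m\ge0$, define
\[
\Psi^e_m\colon V\to\Hom(V,E),\qquad \Psi^e_m(c)(a)=[a\bullet_mc]\,e .
\]
Let $L_m$ be the span of all $\Psi^e_m(c)$, and let $L(E)$ be the external
direct sum of the $L_m$. Since $\Psi_0^e(c)(a)=[a][c]e$, evaluation at $\vac$
identifies $L_0$ with $E$.

By Definition~\ref{def:A}, the map $\Psi^e_l\colon V\to L_l$ satisfies the
hypothesis of Lemma~\ref{lem:key}. We wish to define operators
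$b_{m-l}\colon L_m\to L_l$ by
\begin{equation}\label{eq:action}
\Psi^e_l(X(b,z)c)\sim\sum_{m\ge0}b_{m-l}\Psi^e_m(c)\,(1+z)^{l-m}.
\end{equation}
To see that this is possible, apply Lemma~\ref{lem:key}, with $0$ in place of
$l$, to $\psi(a)=[a]e$. By \eqref{eq:binom}, $\psi_m(a,c)=\Psi^e_m(c)(a)$. Then
\eqref{eq:I} says that $\phi_{l,m}$ is the value at $a$ of the $m$-th
coefficient in \eqref{eq:action}. For $\xi=\Psi^e_m(c)$, formula \eqref{eq:II}
therefore becomes
\begin{equation}\label{eq:dual}
\xi(X(a,u)b)\sim\sum_{l\ge0}(b_{m-l}\xi)(a)\,(1+u)^{-l}.
\end{equation}
The left-hand side depends only on $\xi$, and does so linearly. So the
operators $b_{m-l}$ are well defined, and \eqref{eq:dual} holds for all
$\xi\in L_m$.

Putting $b=\vac$ in \eqref{eq:action} shows that $\vac_n=\delta_{n,0}I$. Putting
first $a=\vac$ and then $m=0$ in \eqref{eq:dual}, we find
\begin{equation}\label{eq:top}
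b_m\xi=\xi(b)\in E\quad(\xi\in L_m),\qquad b_{-l}e=\Psi^e_l(b)\quad(e\in E).
\end{equation}
Thus $b_0e=[b]e$, the space $E$ generates $L(E)$, and every non-zero graded
invariant subspace meets $E$.

It remains to check \eqref{eq:mod}. Apply Lemma~\ref{lem:key} to
$\psi=\Psi^e_l$, for which $\psi_m(a,d)=a_{m-l}\Psi^e_m(d)$. Comparing
\eqref{eq:I} with \eqref{eq:action} gives
\[
\phi_{m,k}=a_{m-l}\,b_{k-m}\Psi^e_k(c).
\]
Now \eqref{eq:II} is exactly \eqref{eq:mod2} for $\xi=\Psi^e_k(c)$. The bound
$N+k$ for the pole does not depend on $l$, so $L(E)$ is a module by
Lemma~\ref{lem:mod}. It is tame because
$(X(a,z)b)_{-l}\,e=\Psi^e_l(X(a,z)b)$ is a Laurent polynomial.

(c) If $E$ is irreducible, then so is $L(E)$, by (b). Conversely, let $M$ be
irreducible and tame, and let $E\subset M_0$ be a non-zero $A(V)$-submodule. By
\eqref{eq:mod2} with $k=n=0$, each vector $a_{m-l}b_{-m}e$ is a linear
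combination of the vectors $(a*_rb)_{-l}\,e$. So the vectors $c_{-m}e$, for
$c\in V$, $m\ge0$, $e\in E$, span a graded submodule with top level $E$. It must
be $M$. Hence $E=M_0$, and $M_0$ is irreducible.

Send $\eta\in M_m$ to the map $a\mapsto a_m\eta$ in $\Hom(V,E)$. By
\eqref{eq:pair}, $c_{-m}e$ goes to $\Psi^e_m(c)$, so we obtain a surjection
$M\to L(E)$. It is a homomorphism, as one sees by comparing \eqref{eq:dual}
with the case $l=0$ of \eqref{eq:mod2}. Since $M$ is irreducible, it is an
isomorphism.
\end{proof}

\section{Field Algebras Defined by Contractions}\label{sec:ex}

Let $\A$ and $\B$ be disjoint finite sets of letters, each letter having a
positive integer degree. Give $T$ degree $1$, and consider the graded space
\[
V=\tens(\CC[T]\B)\otimes\tens(\CC[T]\A),
\]
where $\CC[T]\A$ is the free $\CC[T]$-module on $\A$ and $\tens$ denotes the
tensor algebra over $\CC$. A word in the letters and their derivatives is
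\emph{normal} if all its $\B$-letters precede all its $\A$-letters. The normal
words in the symbols $T^kx$ form a basis of $V$. Let $\vac$ be the empty word,
and let $T$ act on words by the Leibniz rule.

For each $a\in\A$ and $b\in\B$, choose a \emph{contraction}
\begin{equation}\label{eq:rule}
a(z)\,b(w)\longrightarrow\rho_{ab}(z,w).
\end{equation}
Here $\rho_{ab}$ is a linear combination of expressions
\[
(z-w)^{-k},\qquad (z-w)^{-k}\d^ja'(z),\qquad (z-w)^{-k}\d^jb'(w),
\]
with $k\ge1$, $a'\in\A$, $b'\in\B$. We require $\rho_{ab}$ to have degree
$\De_a+\De_b$, where $\d$ and $(z-w)^{-1}$ have degree $1$. Note that an
$\A$-letter may appear only at $z$, and a $\B$-letter only at $w$.

\begin{proposition}\label{prop:contr}
There is a structure of a $\ZZ_+$-graded field algebra on $V$ in which
$Y(p,z)q$, for basis words $p,q$, is computed as follows. Place $p$ at $z$ and
$q$ at $0$, apply the contractions and their derivatives until only normal
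words remain, and replace each letter $x$ placed at $z$ by $e^{zT}x$. One has
$V_0=\CC\vac$ and $\dim V_n<\infty$, and $V$ is strongly generated by
$\A\cup\B$.
\end{proposition}
\begin{proof}
Consider words $x_1(\zeta_1)\cdots x_n(\zeta_n)$ in distinct variables, and
their derivatives, with rational functions as coefficients. The rules
\eqref{eq:rule} and their derivatives shorten words. No two of their left-hand
sides overlap, because $\A\cap\B=\emptyset$. By the diamond lemma \cite{B},
every word has a unique normal form. Taking the normal form commutes with each
$\d_{\zeta_i}$. Replacing $\d^kx(\zeta)$ by $e^{\zeta T}T^kx$ in the normal form,
we get
\[
\{x_1(\zeta_1)\cdots x_n(\zeta_n)\}\in
V[[\zeta_1,\dots,\zeta_n]][(\zeta_i-\zeta_j)^{-1}],
\]
and $\sum_i\d_{\zeta_i}$ acts on this element as $T$.

The letter at $\zeta_i$, as long as it is present, stays in the same set $\A$
or $\B$. So a pole at $\zeta_i=\zeta_j$, $i<j$, can occur only if $x_i\in\A$ and
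$x_j\in\B$. In particular there are no poles between the letters of a normal
subword, and they may all be placed at one point. For basis words
$p_1,\dots,p_n$ this defines $\{p_1(z_1)\cdots p_n(z_n)\}$, which we extend
multilinearly. Put $Y(p,z)q=\{p(z)q(0)\}$. The vacuum, translation and grading
axioms follow at once.

To compute $\{p_1(z_1)p_2(z_2)p_3(z_3)\}$, we may begin by bringing
$p_1(z_1)p_2(z_2)$ to its normal form $\sum_if_i(z_1-z_2)\,\omega_i$. Each
$\omega_i$ is a normal word with letters at $z_1$ and $z_2$, so
$\{\omega_i\,p_3(z_3)\}$ has no pole at $z_1=z_2$. Its Taylor expansion there is
obtained by expanding the letters of $\omega_i$. Hence
\[
\{p_1(z_2+x)\,p_2(z_2)\,p_3(z_3)\}=\{(Y(p_1,x)p_2)(z_2)\,p_3(z_3)\}.
\]
Beginning with the last two words, we get in the same way
\[
\{p_1(z_1)\,p_2(z_3+x)\,p_3(z_3)\}=\{p_1(z_1)\,(Y(p_2,x)p_3)(z_3)\}.
\]
Thus $G=\{p_1(z+w)p_2(w)p_3(0)\}$ has the two expansions required in
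Lemma~\ref{lem:three}, and $V$ is a field algebra.

Finally, if $x\otimes q$ is a basis word with first symbol $x$, then
$Y(x,z)q=(e^{zT}x)\otimes q$. Therefore
\begin{equation}\label{eq:concat}
x\otimes q=x_{(-1)}q=x*q .
\end{equation}
So $V$ is spanned by iterated $(-1)$-st products of derivatives of letters,
which is the meaning of strong generation.
\end{proof}

In both examples below we use the congruence
\begin{equation}\label{eq:exp}
e^{zT}a\equiv(1+z)^{-\De_a}a \pmod{DV},
\end{equation}
which follows from $T^{k+1}a\equiv-(\De_a+k)T^ka$.

\begin{theorem}\label{th:notideal}
There is a strongly finitely generated $\ZZ_+$-graded field algebra $V$, with
$V_0=\CC\vac$, such that $O(V)$ is not a $*$-ideal and $*$ is not associative
modulo $O(V)$.
\end{theorem}
\begin{proof}
Take $\A=\{a_1,a_2\}$ with degrees $1,2$ and $\B=\{b_1,b_2,b_3\}$ with degrees
$2,1,1$. Let
\[
a_1(z)b_1(w)\longrightarrow\frac{a_2(z)}{z-w},\qquad
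a_2(z)b_2(w)\longrightarrow\frac{b_3(w)}{(z-w)^2},
\]
and let the other contractions be zero. Then $a_2*b_2=b_3$, and by
\eqref{eq:exp}
\[
(Da_1)*b_1=\Res_z z^{-3}(1+z)\,e^{zT}a_2\equiv a_2\pmod{DV}.
\]
So $a_2\in O(V)$. Moreover, $((Da_1)*b_1)*b_2\equiv b_3$ modulo $O(V)$, whereas
$(Da_1)*(b_1*b_2)\in O(V)$. Both claims will follow once we show that
$b_3\notin O(V)$.

Let $\pi\colon V\to\CC[T]b_3$ be the projection along the other basis words.
Let $p,q$ be basis words with $\pi(p*_{-2}q)\ne0$. Then $p\ne\vac$. Up to
derivatives, the only words that contract to $b_3$ are $b_3$, $a_2b_2$ and
$a_1b_1b_2$. So, up to derivatives, $(p,q)$ is one of
\[
(b_3,\vac),\qquad(a_2,b_2),\qquad(a_1,b_1b_2).
\]
In the second case $Y(a_2,z)q$ contains no power of $z$ above $z^{-2}$, and in
the third $Y(a_1,z)q$ contains none above $z^{-3}$. In both cases
$a_i*_rq=0$ for $r\le-2$. Since $p\in\CC[T]a_i=\CC[D]a_i$, formula
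\eqref{eq:D} gives $p*_{-2}q=0$. In the first case $p*_{-2}q=Dp$. Hence
$\pi(O(V))=D(\CC[T]b_3)$. This space does not contain $b_3$, because $D$ raises
the degree in $T$.
\end{proof}

Recall that $C_2(V)$ is the span of all $a_{(-2)}b$, and that $V$ is
\emph{$C_2$-cofinite} if $C_2(V)$ has finite codimension.

\begin{theorem}\label{th:simple}
There is a simple $\ZZ_+$-graded field algebra $V$ with $V_0=\CC\vac$, strongly
generated by six elements of degree $2$, such that
\[
\Zh(V)=A(V)=\CC\qquad\text{and}\qquad\dim V/C_2(V)=\infty .
\]
In particular, $V$ has exactly one irreducible tame module.
\end{theorem}
\begin{proof}
Take letters $a_i\in\A$ and $b_i\in\B$ of degree $2$, where $i\in\ZZ/3\ZZ$. Fix
a transcendental number $\tau$, and let
\begin{gather*}
a_i(z)b_i(w)\longrightarrow\frac1{(z-w)^4},\\
a_i(z)b_{i+1}(w)\longrightarrow\frac{\tau\,\d b_i(w)}{z-w},\qquad
a_i(z)b_{i-1}(w)\longrightarrow\frac{\tau\,\d a_i(z)}{z-w}.
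\end{gather*}

We first compute the Zhu algebra. Modulo $DV$, by \eqref{eq:exp},
\begin{align*}
a_i*_{-2}b_{i+1}&=\tau\,Tb_i\equiv-2\tau b_i,\\
a_i*_{-2}b_{i-1}&=\tau\Res_z z^{-3}(1+z)^2e^{zT}Ta_i\equiv\tau\,Ta_i\equiv-2\tau a_i .
\end{align*}
So all letters and their derivatives lie in $O(V)$. By \eqref{eq:concat}, every
non-empty basis word vanishes in $\Zh(V)$. On the other hand, $V$ is a tame
module over itself, because \eqref{eq:assoc} holds with $N=0$ for $c=\vac$.
Hence $A(V)\ne0$ by Theorem~\ref{th:zhu}(a), and $\Zh(V)=A(V)=\CC$.

Next, for basis words $p,q$, the series $Y(p,z)q$ is a linear combination of
terms $z^{-k}(e^{zT}p')\otimes q'$ with $k\ge0$. Its coefficient of $z$
therefore lies in the span of the basis words that contain a derivative. So the
words $b_1^{\otimes n}$ are linearly independent modulo $C_2(V)$.

It remains to prove simplicity. An ideal is stable under the coefficients of
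$Y(a_i,z)$, and also under those of the fields $Y^\op(b_i,z)$ defined by
$Y^\op(b,z)p=e^{zT}Y(p,-z)b$. Let $\tau$ vary for a moment. For $\tau=0$ we have
\[
Y(a_i,z)(T^kb_j\otimes q)=\delta_{ij}c_kz^{-k-4}q,\qquad
Y^\op(b_i,z)(q\otimes T^ka_j)=\delta_{ij}c_kz^{-k-4}q,
\]
where $c_k=(k+3)!/6$. On the remaining basis words these fields give power
series. So the coefficient of $z^{-k-4}$ deletes a prescribed first
$\B$-symbol, respectively last $\A$-symbol, and kills all other basis words.

For a basis word $p\in V_n$, let $S_p$ be the product of those coefficients
that delete the symbols of $p$ one at a time. For every $\tau$, the operator
$S_p$ lowers degrees by $n$. As $p,q$ run over the basis words of $V_n$, the
scalars $S_pq\in V_0=\CC$ form a matrix with entries in $\QQ[\tau]$. This matrix
is diagonal and invertible for $\tau=0$, hence invertible for transcendental
$\tau$. Now take a non-zero element of an ideal, and let $n$ be the highest
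degree occurring in it. Some $S_p$ with $p\in V_n$ sends it to a non-zero
multiple of $\vac$, so the ideal is $V$.
\end{proof}

\section{Weak Locality}\label{sec:weak}

No grading is used from now on. Let $V\subset\glf(U)$ be a subspace that
contains the identity $I$, is closed under all $n$-th products, and is weakly
local. Then
\[
Y(a,x)b=\sum_{n\in\ZZ}(a_{(n)}b)\,x^{-n-1}
\]
is a state--field correspondence on $V$, with $\vac=I$ and $T=\d$
\cite[Example~2.3]{BK}.

For $b,c\in V$, define a linear map $U\to U\langle z,w\rangle$ by
\[
\Theta_{b,c}(z,w)=b(z)_+c(w)+c(w)b(z)_-+\sum_{j\ge0}\frac{(b_{(j)}c)(w)}{(z-w)^{j+1}}.
\]
The sum is finite by weak locality. We have
\begin{equation}\label{eq:th2}
i_{z,w}\Theta_{b,c}(z,w)=b(z)c(w),\qquad
\Theta_{b,c}(w+x,w)=(Y(b,x)c)(w).
\end{equation}
The first formula follows from the identity
$[b_{(m)},c(w)]=\sum_j\binom mjw^{m-j}(b_{(j)}c)(w)$, valid for $m\ge0$ and
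arbitrary fields. The second is the definition of the $n$-th products.

For $a,b,c\in V$, define a linear map $U\to U\langle y,z,w\rangle$ by
\begin{equation}\label{eq:th3}
\begin{split}
\Theta_{a,b,c}(y,z,w)={}&a(y)_+\Theta_{b,c}(z,w)+\Theta_{b,c}(z,w)\,a(y)_-\\
&+\sum_{j\ge0}\frac{\Theta_{a_{(j)}b,\,c}(z,w)}{(y-z)^{j+1}}
+\sum_{j\ge0}\frac{\Theta_{b,\,a_{(j)}c}(z,w)}{(y-w)^{j+1}}.
\end{split}
\end{equation}

\begin{lemma}\label{lem:theta}
One has
\[
\Theta_{a,b,c}(y,w+x,w)=\Theta_{a,\,Y(b,x)c}(y,w),\qquad
\Theta_{a,b,c}(z+x,z,w)=\Theta_{Y(a,x)b,\,c}(z,w).
\]
\end{lemma}
\begin{proof}
In the domain $|y|>|z|>|w|$ the two sums in \eqref{eq:th3} become
$[a(y)_-,b(z)]c(w)$ and $b(z)[a(y)_-,c(w)]$, by \eqref{eq:th2}. So there
$\Theta_{a,b,c}$ expands to $a(y)b(z)c(w)$. Since expansions are injective, its
expansion in $|y|>|z|,|w|$ is $a(y)\Theta_{b,c}(z,w)$, and its expansion in
$|y|,|z|>|w|$ is $\Theta_{a,b}(y,z)c(w)$.

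Substituting $z=w+x$ in the former, we see that $i_{y,w}$ sends both sides of
the first identity to $a(y)(Y(b,x)c)(w)$. Substituting $y=z+x$ in the latter,
we see that $i_{z,w}$ sends both sides of the second identity to
$(Y(a,x)b)(z)c(w)$.
\end{proof}

\begin{theorem}\label{th:question}
A weakly local space of fields that contains the identity and is closed under
all $n$-th products is a strong field algebra.
\end{theorem}
\begin{proof}
Let $\Xi(p,x)$ be $\Theta_{a,b,c}(w+p,w+x,w)$, expanded in the domain
$|w|>|p|,|x|$. By \eqref{eq:th3} and \eqref{eq:th2},
\[
\Xi(p,x)=Y(a,p)_+Y(b,x)c+Y(b,x)Y(a,p)_-c
+\sum_{j\ge0}\frac{Y(a_{(j)}b,x)c}{(p-x)^{j+1}}.
\]
By Lemma~\ref{lem:theta} and \eqref{eq:th2},
\[
i_{p,x}\Xi(p,x)=Y(a,p)Y(b,x)c,\qquad \Xi(x+q,x)=Y(Y(a,q)b,x)c .
\]
The first of these identities gives
\[
[Y(a,p)_-,Y(b,x)]=\sum_{j\ge0}Y(a_{(j)}b,x)\,i_{p,x}(p-x)^{-j-1}.
\]
Multiplying by $(p-x)^n$ and taking $\Res_p$, we get the $n$-th product axiom
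for $n\ge0$. The coefficient of $q^n$ in the second identity, for $n\ge0$, is
the $(-n-1)$-st product axiom.
\end{proof}

We now measure the failure of locality by the series
\[
R_{b,c}(z,w)=i_{w,z}\Theta_{b,c}(z,w)-c(w)b(z)
=[b(z)_+,c(w)]+\sum_{j\ge0}i_{w,z}\frac{(b_{(j)}c)(w)}{(z-w)^{j+1}}.
\]
It maps $U$ to $U((w))[[z]]$. For $N\gg0$ the two expansions of
$(z-w)^N\Theta_{b,c}$ coincide, so
\begin{equation}\label{eq:defect}
(z-w)^N[b(z),c(w)]=(z-w)^NR_{b,c}(z,w).
\end{equation}

\begin{theorem}\label{th:local}
Let $V\subset\glf(U)$ be as in Theorem~\ref{th:question}. Then there is a
$V$-invariant subspace $K\subset U$ such that the fields of $V$ are mutually
local on $K$ and are power series on $U/K$.
\end{theorem}
\begin{proof}
Let $K$ be the space of vectors killed by all $R_{a,c}(z,w)$. In view of
\eqref{eq:defect}, it is enough to show that $b_{(n)}U\subset K$ for $b\in V$,
$n\ge0$, and that $K$ is invariant.

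Expand \eqref{eq:th3} in the domain $|w|>|y|,|z|$, and subtract
$c(w)\Theta_{a,b}(y,z)$. By the definition of $R$, the result is
\begin{equation}\label{eq:R}
\begin{split}
&R_{a,c}(y,w)\,b(z)+R_{b,c}(z,w)\,a(y)_-+a(y)_+R_{b,c}(z,w)\\
&\qquad+\sum_{j\ge0}\frac{R_{a_{(j)}b,\,c}(z,w)}{(y-z)^{j+1}}
+\sum_{j\ge0}i_{w,y}\frac{R_{b,\,a_{(j)}c}(z,w)}{(y-w)^{j+1}}.
\end{split}
\end{equation}
By Lemma~\ref{lem:theta}, the substitution $y=z+x$ turns \eqref{eq:R} into
$R_{Y(a,x)b,\,c}(z,w)$, which has no negative powers of $z$. After this
substitution the last three terms of \eqref{eq:R} have none either, and neither
has $R_{a,c}(y,w)b(z)_+$. Fix $\eta\in U$ and put
\[
\Omega(y,z)=R_{a,c}(y,w)\,b(z)_-\eta+R_{b,c}(z,w)\,a(y)_-\eta .
\]
We conclude that $\Omega(z+x,z)$ has no negative powers of $z$.

Let $\Omega_d$ be the part of $\Omega$ of total degree $d$ in $y,z$. It is a
Laurent polynomial with coefficients in $U((w))$. The series $\Omega_d(z+x,z)$
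is homogeneous and has no negative powers of $x$ or $z$, so it is a polynomial.
Hence $\Omega_d$ is a polynomial in $y,z$. But the first summand of $\Omega$
involves only monomials $y^iz^j$ with $j<0\le i$, and the second only those with
$i<0\le j$. So both summands vanish:
\begin{equation}\label{eq:kill}
R_{a,c}(y,w)\,b(z)_-=0,\qquad a,b,c\in V .
\end{equation}
This says that $b_{(n)}U\subset K$ for $n\ge0$.

Now let $\eta\in K$. Then $R_{Y(a,x)b,\,c}(z,w)\eta=0$, so \eqref{eq:R} kills
$\eta$. Its second term is zero by \eqref{eq:kill}, and its last three terms kill
$\eta$. Therefore $R_{a,c}(y,w)b(z)\eta=0$, and $K$ is invariant.
\end{proof}

Dong's lemma \cite[Lemma~3.2]{K} says that mutually local fields remain so when
their $n$-th products are adjoined. Theorem~\ref{th:local} gives a converse.

\begin{corollary}
Let a collection of fields act irreducibly on $U$, and assume that not all of
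them are power series. If the space generated by them and by $I$ under all
$n$-th products is weakly local, then it is local, and hence a vertex algebra.
\end{corollary}
\begin{proof}
We have $K\ne0$, so $K=U$. A local space of fields that contains $I$ and is
closed under all $n$-th products is a vertex algebra \cite[Example~6.2]{BK}.
\end{proof}

\section{The Structure of Strong Field Algebras}\label{sec:strong}

For subspaces $J,J'$ of a field algebra, let $JJ'$ be the span of all
$a_{(n)}b$ with $a\in J$, $b\in J'$, $n\in\ZZ$. The algebra is \emph{prime} if
$JJ'\ne0$ for any two non-zero ideals. In the next statement the quotients may
be zero.

\begin{theorem}\label{th:strong}
Every strong field algebra $V$ has ideals $J$ and $J'$ such that $V/J$ is a
vertex algebra, $V/J'$ is a trivial field algebra, and $JJ'=0$.
\end{theorem}
\begin{proof}
By the $n$-th product axiom, Theorem~\ref{th:local} applies to the space
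$Y(V)\subset\glf(V)$. Let $K\subset V$ be the resulting subspace. The maps
$V\to\glf(K)$ and $V\to\glf(V/K)$ preserve all $n$-th products, so their kernels
$J$ and $J'$ are ideals.

The image of the first map is a local space of fields, so $V/J$ is a vertex
algebra \cite[Example~6.2]{BK}. The image of the second consists of power
series, whose $n$-th products vanish for $n\ge0$; so $V/J'$ is trivial.
Finally, if $b\in J'$, then $b=b_{(-1)}\vac\in K$. Hence $Y(a,z)b=0$ for all
$a\in J$.
\end{proof}

\begin{corollary}\label{cor:prime}
A prime strong field algebra, in particular a simple one, is a vertex algebra
or is trivial.
\end{corollary}

\begin{remark}
Suppose that the singular products $a_{(n)}b$, $n\ge0$, generate $V$ as an
ideal. Then $J'=V$, so $J=0$ and $V$ is a vertex algebra. This contains
\cite[Theorem~7.4]{BK}, where $\vac$ itself is assumed to be such a product.
\end{remark}

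\end{document}
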